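# Photon-assisted tunneling at every fraction for bosons in a double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a shaken double well, $p$ photons can make $q$ interacting bosons tunnel together. We treat all reduced fractions $p/q$ for arbitrary particle number and driving amplitude. The lowest-order tunneling amplitude is resummed exactly into a sum over trees. This shows that every fraction occurs and that its amplitude vanishes precisely with the $(q-1)$-th power of the interaction. Matching upper and lower bounds relate the strength of a resonance to the continued fraction of $p/q$. The power law persists to all orders in the tunneling, and its coefficient is the same for $q$ atoms as for the Gross-Pitaevskii equation.

## I. Introduction

Atoms in a tilted potential can tunnel by exchanging energy quanta, or "photons", with a periodic drive [1,2]. Interactions add resonances at which the tilt is a fraction of the photon energy [1]. Teichmann, Esmann and Weiss [3] explained them within the linear $N$-particle Schrödinger equation. They calculated the 1/2-resonance for two particles and the 1/3-resonance for three, and they showed that the half-integer amplitude cancels at zero interaction.

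The subject was developed further in Refs. [4–6]. Models which retain one Bessel function per tunneling step describe resonances down to 1/4 [5,6], and the half-integer resonance has been observed [7]. A recent proposal for sorting Fock states [8] uses the full second-order pair amplitude, together with a scaling estimate for larger clusters.

For general $p/q$, perturbation theory produces a sum over paths with energy denominators of both signs. Each path stays finite without interaction, although the resonance disappears. Neither the size of the sum nor the fact that it is non-zero can thus be read off from it. The present paper carries out these cancellations exactly for all $p/q$, determines the size of what remains, and then removes the restriction to weak tunneling.

Several tools are borrowed. Dual volumes of polytopes are additive [9], and subdivisions of polytopes have been used to reorganize perturbation theory in cosmology [10]. Tree expansions are familiar from classical mechanics [11]. The strategy behind our continued-fraction bounds is that of Davie for the semistandard map [12] (cf. Ref. [13]). Floquet averaging [14] and its parallel formulation for commutators and Poisson brackets [15] are also established methods. To our knowledge, Results 1–3 below are new.

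Sections II and III introduce the model and the path sum. The tree formula is derived in Sec. IV, and Sec. V compares different fractions. Section VI treats arbitrary tunneling and the mean-field limit.

## II. The model: bosons in a shaken double well

We use the two-mode Hamiltonian of Ref. [3], with $\hbar=1$ and the origin of time shifted by a quarter period. Up to a constant,

$$
H(t)=-\Omega S_x+2\kappa S_z^2+2(\mu_0-\mu_1\cos\omega t)S_z .\tag{1}
$$

Here $S_+=S_x+iS_y=c_2^\dagger c_1$ and $S_z=(c_2^\dagger c_2-c_1^\dagger c_1)/2$. The tunneling splitting is $\Omega>0$, the pair interaction is $2\kappa$ and the tilt is $2\mu_0$. The Fock state $|\nu\rangle$ has $\nu$ of the $N$ particles in well 2. Without tunneling and driving, its energy is

$$
E_\nu=2\kappa(\nu-N/2)^2+2\mu_0(\nu-N/2).
$$

Throughout, $p\ge1$ and $q\ge2$ are coprime, and

$$
\alpha=p/q,\qquad x=2\mu_1/\omega,\qquad u=2\kappa/\omega .
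$$

The $p/q$-resonance between $|\nu\rangle$ and $|\nu+q\rangle$ occurs at $E_{\nu+q}-E_\nu=p\omega$, that is, for

$$
2\mu_0+2\kappa(2\nu+q-N)=\alpha\omega .\tag{2}
$$

The corresponding Bose factor is

$$
\Lambda_\nu=\langle\nu+q|S_+^q|\nu\rangle=\sqrt{\frac{(\nu+q)!\,(N-\nu)!}{\nu!\,(N-\nu-q)!}} .
$$

## III. Analytic calculations

We start in $|\nu\rangle$ and use the amplitudes

$$
a_n(t)=\exp[iE_nt-i(n-N/2)x\sin\omega t]\,\langle n|\psi(t)\rangle .
$$

As in Refs. [3,6], the lowest non-vanishing order in $\Omega$ obeys

$$
i\dot a^{(j)}_{\nu+j}=-\frac\Omega2\langle\nu+j|S_+|\nu+j-1\rangle\sum_kJ_k(x)\,\mathrm e^{i(E_{\nu+j}-E_{\nu+j-1}-k\omega)t}\,a^{(j-1)}_{\nu+j-1},\tag{3}
$$

with $a_\nu^{(0)}=1$. Suppose that step $i$ absorbs $k_i$ photons. By Eq. (2), the detuning after $j$ steps is $\omega d_j$, where

$$
d_j=y_1+\dots+y_j+u\,j(q-j),\qquad y_i=k_i-\alpha .\tag{4}
$$

For a real number, let $\|\cdot\|$ be the distance to the nearest integer. Define

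$$
u_*=\min_{0<j<q}\frac{\|j\alpha\|}{j(q-j)}\ \ge\ \frac4{q^3}.\tag{5}
$$

For $|u|<u_*$, no intermediate process is resonant. Indeed, for $0<l<q$ the interaction contributes at most $|u|\,l(q-l)<\|l\alpha\|$ to $d_{j+l}-d_j$, so this difference cannot vanish.

Successive integration of Eq. (3) therefore gives $a^{(q)}_{\nu+q}=-iMt$ plus bounded terms, with

$$
M=\Big(-\frac\Omega2\Big)^q\frac{\Lambda_\nu}{\omega^{q-1}}\sum_{k_1+\dots+k_q=p}\frac{J_{k_1}(x)\cdots J_{k_q}(x)}{d_1\cdots d_{q-1}} .\tag{6}
$$

The sum converges absolutely, also for complex $x$, because $\sum_k|J_k(x)|\le \mathrm e^{|x|}$.

## IV. Fractional resonances vanish like $\kappa^{q-1}$

The numerator in Eq. (6) is symmetric in the $k_i$. We can thus replace $1/(d_1\cdots d_{q-1})$ by $\Phi(y)/q!$, where

$$
\Phi(y)=\sum_{\sigma}\prod_{j=1}^{q-1}\frac1{y_{\sigma(1)}+\dots+y_{\sigma(j)}+u\,j(q-j)}\tag{7}
$$

and $\sigma$ runs over all permutations. The vector $y$ lies in the hyperplane $V=\{\sum_iy_i=0\}$. We derive an identity between rational functions of $y\in V$ and $u$, so it suffices to take $u>0$.

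### A. The path sum belongs to a polytope

For a full-dimensional polytope $P\subset V$, let

$$
\Phi_P(y)=\int\exp\Big(\xi\cdot y-\max_{z\in P}\xi\cdot z\Big)\,d\xi_1\cdots d\xi_{q-1},\qquad \xi_q=0 .\tag{8}
$$

The integral converges for $y$ inside $P$ and defines a rational function.

For each pair $e=(i,l)$ with $i<l$, let $r_e$ be the difference of the $i$-th and $l$-th unit vectors. Consider the permutohedron, which is the Minkowski sum

$$
\Pi=\sum_e[-u,u]\,r_e,\qquad \max_{z\in\Pi}\xi\cdot z=u\sum_{i<l}|\xi_i-\xi_l| .
$$

In the sector $\xi_{\sigma(1)}<\dots<\xi_{\sigma(q)}$, use the gaps $s_j=\xi_{\sigma(j+1)}-\xi_{\sigma(j)}$ as variables. The exponent in Eq. (8) becomes

$$
-\sum_js_j\,[\,y_{\sigma(1)}+\dots+y_{\sigma(j)}+u\,j(q-j)\,].
$$

Integrating and summing over the sectors gives $\Phi_\Pi=\Phi$.

If $P$ is tiled by polytopes, then $\Phi_P$ is the sum of the functions of the tiles. This follows from two standard theorems (Chaps. 5 and 8 of Ref. [16]):

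1. Linear relations between indicator functions of polyhedral cones remain true for the dual cones.
2. The Laplace transform of polyhedral cones extends to a linear map from indicator functions to rational functions. It vanishes on cones containing a line.

Equation (8) is the Laplace transform of $\{(\xi,s):s\ge\max_{z\in P}\xi\cdot z\}$, which is dual to the cone over $P$. Overlaps between tiles have lower dimension. Their dual cones contain a line and do not contribute.

### B. From paths to trees

A Minkowski sum of segments can be tiled by parallelepipeds, one for each basis among its generating vectors [17]. The bases among the $r_e$ are the edge sets of the $q^{q-2}$ trees $\tau$ on the vertices $1,\dots,q$. The tiles are

$$
P_\tau=u\sum_{f\notin\tau}\sigma_fr_f+\sum_{e\in\tau}[-u,u]\,r_e,\qquad \sigma_f=\pm1 .\tag{9}
$$

To fix the signs, assign distinct powers of two $h_e$ to all pairs. Solve $\xi\cdot r_e=h_e$ for $e\in\tau$, and put $\sigma_f=\operatorname{sgn}(\xi\cdot r_f-h_f)$. The tiles are then the projections of the lower faces of $\sum_e[-u,u](r_e,h_e)$.

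Removing an edge $e=(i,l)$ splits $\tau$ into two parts. Let $A_e$ be the part containing $i$, and let $j_e$ be its number of vertices. Then

$$
y=\sum_{e\in\tau}y_er_e,\qquad y_e=\sum_{n\in A_e}y_n .
$$

In the same way, $\sum_{f\notin\tau}\sigma_fr_f=\sum_{e\in\tau}c_er_e$. Each pair $f\neq e$ which connects the two parts contributes $\pm1$ to $c_e$. Hence the $c_e$ are integers with

$$
|c_e|\le j_e(q-j_e)-1 .\tag{10}
$$

The change to the variables $s=\xi\cdot r_e$, $e\in\tau$, has unit Jacobian and factorizes Eq. (8):

$$
\Phi_{P_\tau}(y)=\prod_{e\in\tau}\int \mathrm e^{s(y_e-uc_e)-u|s|}\,ds=\prod_{e\in\tau}\frac{-2u}{(y_e-uc_e)^2-u^2}.
$$

Every edge carries one factor of the interaction. Adding the tiles proves the following formula.

**Result 1.** *For all $p/q$, $N\ge q$, $0\le\nu\le N-q$, $x$ and $|u|<u_*$,*

$$
M=-\frac\Omega2\,\Lambda_\nu\Big(\frac{2\kappa\Omega}{\omega^2}\Big)^{q-1}\mathcal J_{p/q}(x,u),\tag{11}
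$$

$$
\mathcal J_{p/q}(x,u)=\frac1{q!}\sum_{k_1+\dots+k_q=p}\ \prod_{i=1}^qJ_{k_i}(x)\ \sum_\tau\prod_{e\in\tau}\frac1{(y_e-uc_e)^2-u^2}.\tag{12}
$$

As an identity for the sum (6), this holds for larger $|u|$ as well, wherever no denominator vanishes.

### C. Every fraction occurs

One has $|y_e|\ge\|j_e\alpha\|$. Equations (5) and (10) therefore give

$$
\Big(1-\frac{|u|}{u_*}\Big)^2y_e^2\le(y_e-uc_e)^2-u^2\le\Big(1+\frac{|u|}{u_*}\Big)^2y_e^2 .\tag{13}
$$

Thus *all denominators in Eq. (12) are positive* for $|u|<u_*$.

Since $J_k(x)=O(x^{|k|})$, the lowest power of $x$ in Eq. (12) is $x^p$. It comes from the terms with all $k_i\ge0$, for which $J_{k}\simeq(x/2)^{k}/k!$. Its coefficient is a sum of positive numbers. For every $|u|<u_*$, including $u=0$, the entire function $\mathcal J_{p/q}(\cdot,u)$ consequently has only isolated zeros. Away from these driving amplitudes, the resonance is present for $\kappa\ne0$ and the exponent $q-1$ is exact.

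For $q=1$, Eqs. (11) and (12) reduce to the familiar renormalization of the tunneling by $J_p(x)$. The next two cases are

$$
\mathcal J_{p/2}=\frac12\sum_k\frac{J_kJ_{p-k}}{(k-p/2)^2-u^2},\qquad
\mathcal J_{p/3}=\frac12\sum_{k_1+k_2+k_3=p}\frac{J_{k_1}J_{k_2}J_{k_3}}{y_1(y_1+2u)\,y_3(y_3-2u)} .
$$

The cancellation found in Ref. [3] is the case $q=2$, $\kappa=0$ of Eq. (11). The 1/3-amplitude of that paper vanishes quadratically, and the 1/4-amplitude studied in Ref. [6] vanishes cubically.

## V. Which fractions are strong

Let $\alpha=[a_0;a_1,\dots,a_m]$ be the continued fraction with $a_m\ge2$. Its convergents are $p_\ell/q_\ell$, with $q_0=1$ and $q_m=q$. Define the finite Brjuno sum

$$
B(\alpha)=\sum_{\ell=0}^{m-1}\frac{\ln q_{\ell+1}}{q_\ell}.\tag{14}
$$

The positive denominators in Eq. (12) allow estimates from both sides, which are proved in Appendices A and B.

**Result 2.** *Fix $\alpha_{\max}$, $X\ge1$ and $\delta>0$. There is a constant $C$, depending only on these three numbers, such that for all $p/q\le\alpha_{\max}$ and $|u|\le u_*/2$*

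$$
\left|\frac1q\ln|\mathcal J_{p/q}(x,u)|-2B(p/q)\right|\le C\tag{15}
$$

*for all $x\in[0,X]$ outside a set of measure at most $\delta$. This set may depend on $p/q$ and $u$. The upper bound on $|\mathcal J_{p/q}|$ holds without exceptions.*

The number of tunneling particles therefore does not by itself determine the strength of a resonance:

| Fraction | $B$ | Modulus of $\mathcal J_{p/q}$ |
|---|---|---|
| $1/q$ | $\ln q$ | $q^{2q}\,\mathrm e^{O(q)}$ |
| $p/(2p+1)$ | $\ln2+\frac12\ln q$ | $q^{q}\,\mathrm e^{O(q)}$ |
| ratio of consecutive Fibonacci numbers | bounded | $\mathrm e^{O(q)}$ |

The last two families have comparable tilts, yet their amplitudes differ by a factor which grows faster than exponentially in $q$.

## VI. Arbitrary tunneling and the mean-field limit

We now keep $\Omega$ and $x$ arbitrary and expand only in the interaction. For $\kappa=0$, the propagator is a rotation of the collective spin,

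$$
Q(t)\,\mathrm e^{-i\varepsilon S_zt}\,Q(0)^\dagger .
$$

The rotation $Q(t)$ has period $T=2\pi/\omega$, and $\varepsilon$ is the single-particle quasienergy splitting. Both are locally analytic in the parameters if $\varepsilon/\omega$ is not an integer. For $\Omega\to0$ we choose $\varepsilon\to2\mu_0$. The states $Q(t)|\nu\rangle$ are the Fock states built from the two single-particle Floquet states.

The transformation $Q(t)\,\mathrm e^{-i\alpha\omega S_zt}$ turns Eq. (1) exactly into

$$
\tilde H(t)=\eta S_z+2\kappa\,[\mathbf n(t)\cdot\mathbf S]^2,\qquad \eta=\varepsilon-\alpha\omega .\tag{16}
$$

The unit vector $\mathbf n(t)$ has period $qT$ and does not depend on $N$ or $\kappa$. Let $\mu_r$ be a value of $\mu_0$ at which $\eta=0$. Let $\chi$ be the time average of $(3n_z^2-1)/2$ at this tilt. Appendices C and D prove the following statements.

**Result 3.** *Fix $p/q$, $\omega$, $\Omega$, $x$ and $\mu_r$. There is a number $\Gamma$, independent of $N$ and $\kappa$, with these properties.*

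*(a) Fix $c>0$. Let $g=N|\kappa|$ be small and $|\mu_0-\mu_r|\le cg$. A periodic unitary transformation brings $\tilde H$ to the form*

$$
F(S_z)+\kappa^{q-1}\big(\Gamma S_+^q+\Gamma^*S_-^q\big)+R(t),\qquad \|R(t)\|\le C N g^q .\tag{17}
$$

*Neither $C$ nor the required smallness of $g$ depends on $N$. The same averaging applied to the Gross-Pitaevskii equation gives the same $\Gamma$.*

*(b) Fix $N$ and $0\le\nu\le N-q$, with $q\ge3$ or $N\le3$. Assume $\chi\ne0$ and $\partial\varepsilon/\partial\mu_0\ne0$. There is a tilt, satisfying*

$$
\varepsilon+2\kappa\chi(2\nu+q-N)=\alpha\omega+O(\kappa^2),\tag{18}
$$

*at which the probability of going from $Q(0)|\nu\rangle$ to $Q(t)|\nu+q\rangle$ is*

$$
\sin^2\!\big(|\Gamma\kappa^{q-1}|\Lambda_\nu t\big)+O\big(|\kappa|+|\kappa|^qt\big).\tag{19}
$$

*(c) On the branch with $2\mu_r\to\alpha\omega$ for $\Omega\to0$,*

$$
|\Gamma|=\frac\Omega2\Big(\frac{2\Omega}{\omega^2}\Big)^{q-1}|\mathcal J_{p/q}(x,0)|+O(\Omega^{q+1}).\tag{20}
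$$

The branch in (c) can be continued in $\Omega$ and $x$ as long as $\partial\varepsilon/\partial\mu_0\ne0$. On it, $|\Gamma|^2$ and $\chi$ are analytic. Neither vanishes identically, by Sec. IV C and because $\chi=1$ at $\Omega=0$. Both are therefore non-zero almost everywhere on the branch.

There, Eq. (19) gives a transfer of $q$ atoms with probability $1-O(\kappa)$ after the time $\pi/(2|\Gamma\kappa^{q-1}|\Lambda_\nu)$. Equation (18) shows that the resonance has no shift linear in $\kappa$ if $N=q$, at any tunneling strength. This extends the observation made for $N=2$ in Ref. [3].

In the mean-field description, $S_+=\frac N2\sqrt{1-z^2}\,\mathrm e^{i\phi}$, with population imbalance $z/2$ and relative phase $\phi$. The resonant term of Eq. (17) becomes

$$
N|\Gamma|\,(N\kappa/2)^{q-1}(1-z^2)^{q/2}\cos(q\phi+\arg\Gamma).
$$

At weak interaction, the Rabi frequency of just $q$ atoms thus determines the leading coefficient of the non-linear resonance of a condensate.

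## VII. Conclusion

The paths which contribute to a $p/q$-resonance combine into trees with one factor of the interaction on each edge. Below the first intermediate resonance, the remaining denominators are positive. It follows that every fraction occurs, that the exponent $q-1$ is exact, and that the continued fraction of $p/q$ governs the strength.

Results 1 and 2 concern the lowest order in the tunneling at finite interaction. Result 3 holds at finite tunneling and weak interaction, with constants which depend on the fraction. Few-atom experiments like that of Ref. [7] could test the predicted $\kappa^2$ and $\kappa^3$ laws for the 1/3- and 1/4-resonances.

## Appendix A: Upper bound

In Appendices A and B, $C$ denotes constants depending at most on $\alpha_{\max}$, $X$ and $\delta$. Put $\theta_\ell=|q_\ell\alpha-p_\ell|$ and $\theta_{-1}=1$. The standard relations are

$$
\theta_{\ell-1}=a_{\ell+1}\theta_\ell+\theta_{\ell+1},\qquad q_{\ell+1}\theta_\ell+q_\ell\theta_{\ell+1}=1,\tag{A1}
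$$

with $\theta_m=0$ and $\theta_{m-1}=1/q$. In particular, $\theta_{\ell+1}\le\theta_\ell\le1/q_{\ell+1}$. The $q_\ell$ grow at least like the Fibonacci numbers, so $\sum_\ell(1+\ln q_\ell)/q_\ell\le C$.

If $q_\ell$ does not divide $j$, then $\|j\alpha\|\ge(1-j\theta_\ell)/q_\ell$. For $j\ge1$ this gives

$$
\|j\alpha\|<\frac1{2q_\ell}\ \text{ and }\ j\le\frac{q_{\ell+1}}2\quad\Longrightarrow\quad q_\ell\text{ divides }j .\tag{A2}
$$

The following count is a tree version of Davie's argument [12]. Choose a root of $\tau$. For every other vertex $v$, let $j_v$ be the size of the branch formed by $v$ and its descendants. Fix $\ell<m$. Call $v$ *marked* if $\|j_v\alpha\|<1/(4q_\ell)$, and call a marked vertex *large* if $j_v>q_{\ell+1}/2$. The *successors* of $v$ are its nearest marked descendants.

For marked $v$, let $s_v$ be $j_v$ minus the branch sizes of all successors. For large $v$, let $t_v$ be $j_v$ minus the branch sizes of the large successors only. Each family counts disjoint non-empty sets of vertices, so $\sum s_v\le q$ and $\sum t_v\le q$. Every marked vertex belongs to at least one of three classes:

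1. $q_\ell$ divides $s_v$. There are at most $q/q_\ell$ such vertices.
2. $v$ is large and $t_v>q_{\ell+1}/2$. There are at most $2q/q_{\ell+1}$ such vertices.
3. $v$ is large and has at least two large successors. These vertices are no more numerous than the large vertices without large successors, which belong to class 2.

To see that the list is complete, note that by (A2) all marked branches which are not large have sizes divisible by $q_\ell$. Their top vertices are therefore in class 1. If $v$ is large with at most one large successor, then $\|t_v\alpha\|<1/(2q_\ell)$. Either $v$ is in class 2, or $q_\ell$ divides $t_v$ and hence $s_v$.

There are thus at most $q/q_\ell+4q/q_{\ell+1}$ marked vertices. A vertex which is never marked has $\|j_v\alpha\|\ge1/4$. If $\ell$ is the last index for which $v$ is marked, then $\|j_v\alpha\|\ge1/(4q_{\ell+1})$; for $\ell=m-1$ this follows from $\|j_v\alpha\|\ge1/q$. Consequently

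$$
\sum_v\ln\frac1{\|j_v\alpha\|}\le q\ln4+\sum_{\ell<m}\Big(\frac q{q_\ell}+\frac{4q}{q_{\ell+1}}\Big)\ln q_{\ell+1}\le q(B+C).
$$

We insert this into Eq. (12) and use Eq. (13), $q^{q-2}/q!\le \mathrm e^q$ and $\sum_k|J_k(x)|\le \mathrm e^{|x|}$. For $|u|\le u_*/2$ and complex $x$, the result is

$$
|\mathcal J_{p/q}(x,u)|\le\exp[\,q(2B+|x|+C)\,].\tag{A3}
$$

## Appendix B: Lower bound

We first bound the coefficient of $x^p$. For $1\le j\le q$ and $K\ge0$, define

$$
b(j,K)=\frac1{j!}\sum_{\substack{\text{rooted trees}\\ \text{on }1,\dots,j}}\ \sum_{\substack{k_i\ge0\\ \sum k_i=K}}\ \prod_i\frac1{k_i!}\prod_e\frac1{y_e^2}.
$$

Here $y_e$ is the sum of $k_i-\alpha$ over the branch below $e$. By Eq. (13), the coefficient of $x^p$ in $\mathcal J_{p/q}$ is at least

$$
2^{-p}(4/9)^{q-1}\,b(q,p)/q .\tag{B1}
$$

Select one of the $j-1$ vertices other than the root, and cut off the branch at the root which contains it. This gives

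$$
(j-1)\,b(j,K)=\sum_{j'=1}^{j-1}\sum_{K'=0}^K\frac{j'\,b(j',K')\,b(j-j',K-K')}{(K'-j'\alpha)^2}.\tag{B2}
$$

All terms are positive, so any subset of them yields a lower bound.

Write $v_\ell=(q_\ell,p_\ell)$. For $\ell<m$ and $1\le n\le a_{\ell+1}$,

$$
b(nv_\ell)\ge n\,b(v_\ell)^n\,(4\theta_\ell^2)^{1-n}.\tag{B3}
$$

This follows by induction on $n$. Keep only the terms $(j',K')=n'v_\ell$ in Eq. (B2). They give Eq. (B3) with the prefactor $2(n-1)$, which is at least $n$ for $n\ge2$.

Now let $a=a_{\ell+1}$. For $\ell\ge1$, one has $v_{\ell+1}=av_\ell+v_{\ell-1}$ and $aq_\ell\ge q_{\ell+1}/2$. Keep only the term $(j',K')=av_\ell$ in Eq. (B2). With Eq. (B3) and $2/a\ge2^{-a}$,

$$
b(v_{\ell+1})\ge\frac{b(av_\ell)\,b(v_{\ell-1})}{2a^2\theta_\ell^2}\ge\Big[\frac{b(v_\ell)}{8\theta_\ell^2}\Big]^a\,b(v_{\ell-1}).\tag{B4}
$$

For $\ell=0$, one has $v_1=av_0+(0,1)$. Giving the extra photon to the root changes no $y_e$, so $b(v_1)\ge b(av_0)/(aa_0+1)$. Moreover, $4\theta_0^2\ge4/(a+1)^2\ge2^{-a}$. The outer inequality in Eq. (B4) therefore also holds for $\ell=0$ if we define $b(v_{-1})=1/(a_0+1)$.

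Set $w_\ell=\theta_{\ell-1}\ln b(v_\ell)+\theta_\ell\ln b(v_{\ell-1})$. Equations (A1) and (B4) imply

$$
w_{\ell+1}\ge w_\ell+a_{\ell+1}\theta_\ell\,(2\ln q_{\ell+1}-\ln8),\qquad
\frac1{q_\ell}-\frac2{q_{\ell+1}}\le a_{\ell+1}\theta_\ell\le\frac1{q_\ell}.
$$

Since $b(v_0)=1/a_0!$, we have $w_0\ge-\ln[(a_0+1)!]$. Summing over $\ell$ gives

$$
w_m=\frac1q\ln b(q,p)\ge2B-C .\tag{B5}
$$

To reach finite $x$, we use the minimum modulus theorem (Ref. [18], Chap. I, Theorem 11). Let $f$ be holomorphic for $|x|\le2\mathrm eX$, with $f(0)=1$, and let $0<\rho<1$. Then

$$
\ln|f(x)|\ge-\Big(2+\ln\frac{3\mathrm e}{2\rho}\Big)\ln\max_{|x'|=2\mathrm eX}|f(x')|
$$

for $|x|\le X$, outside discs whose radii add up to at most $4\rho X$.

Take for $f$ the entire function $\mathcal J_{p/q}(x,u)/x^p$, divided by its value at $x=0$. By Eqs. (A3), (B1) and (B5), its maximum on the circle is at most $\mathrm e^{Cq}$. We may assume $\delta<1$. Choose $\rho=\delta/(16X)$ and also exclude $x<\delta/2$. On the rest of $[0,X]$, one obtains $|\mathcal J_{p/q}|\ge \mathrm e^{q(2B-C)}$. This completes the proof of Result 2.

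## Appendix C: Averaging to order $q-1$

Let $D=\mathrm e^{2\pi i\alpha S_z}$. The Hamiltonian (16) has the covariance $\tilde H(t+T)=D\tilde H(t)D^\dagger$. A transformation $\mathrm e^{iW(t)}$ changes it into

$$
\sum_{l\ge0}(i\,\mathrm{ad}_W)^l\Big[\frac{\tilde H}{l!}-\frac{\dot W}{(l+1)!}\Big],\qquad \mathrm{ad}_W=[W,\cdot\,].\tag{C1}
$$

We count $\tilde H$ as first order and take $W=W_1+\dots+W_{q-1}$. The terms of order $k$ are $V_k-\dot W_k$. Here $V_1=\tilde H$, and $V_k$ consists of commutators of lower-order quantities. With a bar for the average over $qT$, choose

$$
\dot W_k=V_k-\bar V_k,\qquad \bar W_k=0 .
$$

By induction, $V_k$ and $W_k$ have the same covariance as $\tilde H$. Hence $\bar V_k$ commutes with $D$.

The commutator of spin polynomials of degrees $d$ and $d'$ has degree at most $d+d'-1$. Therefore $V_k$ and $W_k$ are sums of terms

$$
\eta^{k-j}\kappa^j\,S_+^aS_z^bS_-^{a'},\qquad a+b+a'\le j+1,\quad j\le k .\tag{C2}
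$$

The construction uses only the commutation relations, so the coefficients do not depend on $N$.

Because $p$ and $q$ are coprime, a monomial is invariant under $D$ only if $q$ divides $a-a'$. For $k\le q-1$, this leaves two possibilities. Either $a=a'$, and the term is diagonal. Or $j=k=q-1$, and the monomial is $S_\pm^q$. This is the form (17).

Each term (C2) has norm at most $CNg^k$. Apply Taylor's formula with integral remainder to Eq. (C1). What is left over consists of finitely many terms of order at least $q$, some of them averaged over unitary conjugations. Its norm is at most $CNg^q$. Evaluating the coefficient $\Gamma$ at $\mu_r$ instead of $\mu_0$ causes an error of the same size.

The Gross-Pitaevskii equation is generated by Eq. (1) for a classical spin of length $N/2$. Its averaging follows the same recursion, with $-i[\cdot,\cdot]$ replaced by the Poisson bracket. The two brackets agree in their terms of highest degree. The term $\kappa^{q-1}S_+^q$ has the highest degree allowed by Eq. (C2), so both calculations give the same $\Gamma$. This proves (a).

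For (b), keep $N$ fixed. The diagonal part of $\bar V_1$ gives

$$
F(s)=\eta s+2\kappa\chi s^2+\text{const}+O(\kappa^2).
$$

Write $F_n=F(n-N/2)$. By the implicit function theorem, $F_{\nu+q}=F_\nu$ has a solution $\mu_0=\mu_r+O(\kappa)$, and it satisfies Eq. (18). At this tilt,

$$
F_n-F_\nu=2\kappa\chi\,(n-\nu)(n-\nu-q)+O(\kappa^2).
$$

The resonant pair is thus separated from all other levels by a distance of order $|\kappa|$, while its coupling to them is $O(\kappa^{q-1})$. For $q\ge3$, a unitary $1+O(\kappa^{q-2})$ removes this coupling and changes the $2\times2$ block by $O(\kappa^{2q-3})=O(\kappa^q)$. For $q=2$ and $N\le3$, the term $S_\pm^2$ does not couple the pair to any other state.

The block produces the Rabi oscillation in Eq. (19). The changes of basis differ from the identity by $O(\kappa)$. By Duhamel's formula, the neglected terms change the propagator by $O(|\kappa|^qt)$. This proves (b).

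## Appendix D: Matching both expansions

Since $\Gamma$ does not depend on $N$, we take $N=q$ and calculate the same quasienergy gap in two ways.

First, remove the driving term by the phase factors used in Sec. III. At $\Omega=0$, the Floquet operator has eigenvalues $E_\nu-k\omega$. For $\kappa=0$ and $2\mu_0=\alpha\omega$, the levels $(\nu,k)=(0,0)$ and $(q,p)$ coincide, and all others are at least $\omega/q$ away.

The tunneling is a bounded perturbation. Analytic perturbation theory [19] therefore reduces this pair to a Hermitian $2\times2$ matrix which is analytic in $(\mu_0,\Omega,\kappa)$. Its diagonal elements differ by $d=2q\mu_0-p\omega+O(\Omega^2)$. Connecting the two states takes at least $q$ steps, so the off-diagonal element has the form $\Omega^qv(\mu_0,\Omega,\kappa)$. On resonance, its lowest order is the path sum (6):

$$
\Omega^q\,v(\alpha\omega/2,0,\kappa)=M .
$$

Let $v_r(\Omega,\kappa)$ be the analytic function obtained by evaluating $v$ at the tilt where $d=0$. The gap is $(d^2+4\Omega^{2q}|v|^2)^{1/2}$, and $|v-v_r|\le C|d|$. The minimum of the gap over the tilt is hence

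$$
2\Omega^q\,|v_r(\Omega,\kappa)|\,[1+O(\Omega^q)],\tag{D1}
$$

uniformly for small $\kappa$. It is attained within $O(\kappa)$ of $\mu_r$, since the gap closes at $\mu_r$ for $\kappa=0$.

Second, fix a small $\Omega>0$ and use Eq. (17). Let $H_{\rm eff}$ be its time-independent part. Up to a phase and a unitary transformation, the one-period propagator is $D^\dagger \mathrm e^{-iH_{\rm eff}T}+O(\kappa^q)$. For $N=q$, only $|0\rangle$ and $|q\rangle$ share an eigenvalue of $D$, and $\Lambda_0=q!$. The minimal gap is therefore

$$
2\,q!\,|\Gamma|\,|\kappa|^{q-1}+O(\kappa^q).\tag{D2}
$$

Comparing Eqs. (D1) and (D2) shows that $v_r=O(\kappa^{q-1})$ for every small $\Omega>0$. By analyticity, $v_r=\kappa^{q-1}\tilde v(\Omega,\kappa)$ with analytic $\tilde v$. It follows that

$$
q!\,|\Gamma|=\Omega^q\,|\tilde v(0,0)|+O(\Omega^{q+1}).
$$

Reading off $\tilde v(0,0)$ from Eq. (11) gives Eq. (20) and proves (c).
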